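\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title{Quasismoothness of toric hypersurfaces by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Artebani, Comparin and Guilbot for the
quasismoothness of a monomial linear system on a toric variety, in both its polytope form and
its matrix form. The only tools are Bertini's theorem and the theorem on the dimension of fibers.
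\end{abstract}
\maketitle

\section*{Introduction}
Consider a complex toric variety $X$, presented by Cox's construction as a quotient
$p:\hat X\to X$ of an open subset of an affine space. A hypersurface of $X$ is
{\em quasismooth} when its pull-back to $\hat X$ is smooth (see \cite{BC}).
For a general hypersurface with prescribed monomials this is a combinatorial property.
Artebani, Comparin and Guilbot showed that it holds exactly when, along each stratum of the
base locus, a certain collection of polytopes is dependent \cite[Theorem 3.6]{ACG}.
They later applied this criterion to complete intersections \cite{ACG2}.

Their proof reduces the question to a theorem of Bernstein and Khovanskii \cite{K}:
a general system of Laurent polynomials has a root in the torus if and only if its Newton
polytopes are independent. The difficulty lies in this theorem, and especially in the
existence of the root. The classical argument combines Bernstein's formula for the number of
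roots \cite{Be} with Minkowski's criterion for the vanishing of a mixed volume.
The theorem also follows from Sturmfels' formula for the codimension of the set of solvable
systems \cite[Theorem 1.1]{St}, whose proof again uses Bernstein's.
Another route combines tropical elimination \cite{JY} with the Rado--Perfect theorem on
independent transversals, see \cite[Lemma 1]{Y}. Kaveh and Khovanskii prove a version for
arbitrary varieties by means of transversality and the foliations defined by Kodaira maps
\cite[\S 2.2]{KK}.

In this note we replace these arguments by one observation. If a Laurent polynomial with given
monomials vanishes at the identity of the torus, then its vanishing at a second point $t$ is
automatic when all the monomials agree at $t$, and is one new linear condition otherwise.
Read once with the polynomials fixed and once with $t$ fixed, this gives two opposite
inequalities between dimensions, which are the two implications of the criterion.
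No mixed volume is computed, no transversal is selected, and there is no induction.

The reduction to a system of equations on each stratum is that of \cite{ACG}.
The formula that our count produces, Proposition \ref{count}, is Sturmfels', and so is the
idea of studying it through the fibers of an incidence variety. The first of the two
inequalities is in essence the argument of \cite[Theorem 2.14]{KK}. The closest precedent for
the second is due to Zhizhin \cite[\S\S 3--4]{Z}, who stratifies pairs of points by the number
of conditions they impose in order to prove that general zero sets are irreducible.
Our contribution is to note that this count also proves the existence of roots, and that
nothing further is needed.

Section \ref{sec-pre} fixes the notation and states the two textbook theorems we use.
In section \ref{sec-qs} we locate the singular points of a hypersurface.
Section \ref{sec-newt} contains the count and the proof of the criterion, for fans that need be
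neither complete nor simplicial. In section \ref{sec-matrix} we deduce the matrix form.

\section{Preliminaries}\label{sec-pre}
Let $X=X_\Sigma$ be the toric variety of a fan $\Sigma$ in $N_\qq$. We write $\Sigma(1)$ and
$\sigma(1)$ for the sets of rays of $\Sigma$ and of a cone $\sigma$, and $u_\rho\in N$ for the
primitive generator of a ray $\rho$. Then \cite[Chapter 5]{CLS}
\[
\hat X=\bigl\{x\in\cc^{\Sigma(1)}:\ \{\rho: x_\rho=0\}\subseteq\sigma(1)
\text{ for some }\sigma\in\Sigma\bigr\}.
\]
As usual in this construction, the rays are assumed to span $N_\qq$. A torus factor would
only add invertible variables, which change nothing below.
For $\sigma\in\Sigma$ we put
\[
D_\sigma=\{x\in\hat X: x_\rho=0\text{ for }\rho\in\sigma(1)\},\qquad
T_\sigma=\{x\in D_\sigma: x_\rho\neq0\text{ for }\rho\notin\sigma(1)\}.
\]
Thus $T_\sigma$ is the torus with coordinates $x_\rho$, $\rho\notin\sigma(1)$.

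A {\em monomial linear system} $\mathcal L$ is given by the space $V_{\mathcal L}$ of
polynomials $f=\sum_{a\in S}c_ax^a$, where $S\subset\zz_{\geq0}^{\Sigma(1)}$ is finite and
non-empty and all the $x^a$ have the same degree in $\Cl(X)$.
This means that any two points of $S$ differ by a vector $(\ell(u_\rho))_\rho$ with
$\ell:N\to\zz$ linear. In particular, for integers $w_\rho$,
\begin{equation}\label{hom}
\textstyle\sum_\rho w_\rho u_\rho=0\quad\Longrightarrow\quad
\text{every $f\in V_{\mathcal L}$ is homogeneous for the weights $w_\rho$.}
\end{equation}
The {\em Newton polytope} $\Delta(\mathcal L)$ is the convex hull of $S$, and the
{\em base locus} $B^*(\mathcal L)$ is the common zero set in $\hat X$ of the $x^a$, $a\in S$.
We put
\[
\Sing(f)=\{x\in\hat X: f(x)=0,\ df(x)=0\}.
\]

The word {\em general} means ``in a suitable dense Zariski open subset'', and varieties may be
reducible. We use the following two standard results.

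\smallskip
\noindent{\em Bertini's theorem} \cite[III, Corollary 10.9 and Remark 10.9.2]{Ha}.
For general $f\in V_{\mathcal L}$ one has $\Sing(f)\subseteq B^*(\mathcal L)$.

\smallskip
\noindent{\em Dimension of fibers} \cite[II, Exercises 3.19 and 3.22]{Ha}.
Let $\varphi:Y\to Y'$ be a morphism of non-empty varieties, and let $e_{\min}$ and $e_{\max}$
be the least and the greatest dimension of a non-empty fiber. Then $\varphi(Y)$ is
constructible and
\begin{equation}\label{fib}
e_{\min}\leq\dim Y-\dim\varphi(Y)\leq e_{\max},
\end{equation}
with equality on the left if $Y$ is irreducible. In particular, if $m$ regular functions on an
irreducible $Y$ have a common zero, their zero set has dimension at least $\dim Y-m$.

\section{Quasismoothness along the strata}\label{sec-qs}
\begin{definition}
The system $\mathcal L$ is {\em quasismooth} if $\Sing(f)=\emptyset$ for general
$f\in V_{\mathcal L}$.
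\end{definition}

If $\Sigma$ is simplicial, the tori $T_\sigma$ cover $\hat X$ and the next lemma is trivial.
Otherwise they do not cover it, and we use the usual passage to a closed orbit in Cox's
construction.

\begin{lemma}\label{strata}
Let $f\in V_{\mathcal L}$. If $\Sing(f)$ is not empty, then it meets $T_\sigma$ for some
$\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
Take $x\in\Sing(f)$, put $I=\{\rho:x_\rho=0\}$, and let $\sigma\in\Sigma$ be the smallest cone
with $I\subseteq\sigma(1)$. The vector $u=\sum_{\rho\in I}u_\rho$ lies in no proper face of
$\sigma$, so $qu=\sum_{\rho\in\sigma(1)}b_\rho u_\rho$ with positive integers $q,b_\rho$.
Subtracting $qu$ gives a relation $\sum w_\rho u_\rho=0$ with $w_\rho>0$ on
$\sigma(1)\setminus I$ and $w_\rho=0$ outside $\sigma(1)$. By \eqref{hom}, $f$ and $df$ vanish
at $(s^{w_\rho}x_\rho)_\rho$ for all $s\in\cc^*$. As $s\to0$ these points converge to a point of
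$T_\sigma$.
\end{proof}

We call $\sigma\in\Sigma$ a {\em base cone} if $D_\sigma\subseteq B^*(\mathcal L)$, that is, if
every $x^a$ with $a\in S$ involves some $x_\rho$ with $\rho\in\sigma(1)$.
For any other cone, $T_\sigma$ is disjoint from $B^*(\mathcal L)$.
For a base cone we can write
\[
f=\sum_{\rho\in\sigma(1)}x_\rho\,g_\rho+
\bigl(\text{terms of degree $\geq2$ in the }x_\rho,\ \rho\in\sigma(1)\bigr),
\]
where the $g_\rho$ are polynomials in the coordinates of $T_\sigma$.
At the points of $T_\sigma$ we have $f=0$ and $df=\sum g_\rho\,dx_\rho$. Hence
\begin{equation}\label{sing}
\Sing(f)\cap T_\sigma=\{x\in T_\sigma: g_\rho(x)=0\text{ for all }\rho\in\sigma(1)\}.
\end{equation}

\begin{definition}
Let $\sigma$ be a base cone, $\rho\in\sigma(1)$, and $e_\rho$ the corresponding unit vector.
The polytope $\Delta_\sigma^\rho(\mathcal L)$ is the convex hull of the set of exponents of a
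general $g_\rho$, that is, of the possibly empty set
\[
S_\sigma^\rho=\{a-e_\rho:\ a\in S,\ a_\rho=1,\ a_\tau=0
\text{ for }\tau\in\sigma(1)\setminus\{\rho\}\}.
\]
\end{definition}

\section{The criterion in terms of polytopes}\label{sec-newt}
\begin{definition}
Let $P_1,\dots,P_k\subset\rr^n$ be non-empty polytopes, $k\geq0$. For
$J\subseteq\{1,\dots,k\}$ let $d_J$ be the dimension of the span of the vectors $a-b$, where
$a,b\in P_i$ and $i\in J$. Put
\[
\delta=\max_J\,(|J|-d_J),
\]
where $J=\emptyset$ is allowed, so that $\delta\geq0$. The collection is {\em dependent} if
$\delta>0$, that is, if some $\ell>0$ of the polytopes have translates in one subspace of
dimension $\ell-1$. In particular the empty collection is not dependent.
\end{definition}

Fix non-empty finite sets $S_1,\dots,S_k\subset\zz^n$, and let $d_J$ and $\delta$ refer to their
convex hulls. Let $E$ be the vector space of all systems $g=(g_1,\dots,g_k)$ with
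$g_i=\sum_{a\in S_i}c_{i,a}x^a$, and let $Z(g)$ be the zero set of $g$ in $T=(\cc^*)^n$.

\begin{proposition}\label{count}
The set $\{g\in E: Z(g)\neq\emptyset\}$ is constructible, of codimension $\delta$ in $E$.
\end{proposition}

\begin{proof}
Let $K\subseteq E$ be the subspace, of codimension $k$, of the systems vanishing at the
identity $1\in T$, and let
\[
e=\min_{g\in K}\dim Z(g).
\]
Our set is the image of the map $T\times K\to E$, $(t,g)\mapsto g(t^{-1}x)$.
The fiber over $h$ is isomorphic to $Z(h)$, which, if not empty, is a translate of some $Z(g)$
with $g\in K$. By \eqref{fib} the image is constructible of dimension $n+\dim K-e$, hence of
codimension $e-(n-k)$. It remains to show that $e=n-k+\delta$.

Consider the subgroups
\[
H_i=\{t\in T: t^a=t^b\text{ for all }a,b\in S_i\},\qquad H_J=\bigcap_{i\in J}H_i,
\qquad H_\emptyset=T.
\]
The group $H_J$ is the common kernel of a lattice of characters of rank $d_J$, so it has
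dimension $n-d_J$. The linear forms $g_i(1)=\sum_a c_{i,a}$ and $g_i(t)=\sum_a c_{i,a}t^a$ in
the coefficients of $g_i$ are proportional exactly when $t\in H_i$. Therefore:
\begin{quote}
{\em for $g\in K$, the equation $g_i(t)=0$ is automatic if $t\in H_i$, and is one non-trivial
linear condition on $g_i$ if $t\notin H_i$.}
\end{quote}

First fix $g\in K$. For every $J$, the set $Z(g)$ is cut out on the identity component of
$H_J$ by the $k-|J|$ equations with $i\notin J$, and it contains $1$. Hence
$\dim Z(g)\geq(n-d_J)-(k-|J|)$. This gives $e\geq n-k+\delta$.

Now fix $t\in T$ and put $J(t)=\{i:t\in H_i\}$. The systems $g\in K$ with $g(t)=0$ form a
subspace of codimension $k-|J(t)|$ in $K$, since the conditions concern different $g_i$.
Partition the variety
\[
W=\{(t,g)\in T\times K: g(t)=0\}
\]
into locally closed parts according to the value $J$ of $J(t)$. The part with value $J$ lies
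over $H_J$, so by \eqref{fib} its dimension is at most
\[
(n-d_J)+\dim K-(k-|J|)\ \leq\ \dim K+n-k+\delta.
\]
Since $W$ projects onto $K$ with fibers $Z(g)$, we get $e\leq\dim W-\dim K\leq n-k+\delta$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.6]{ACG}}]\label{main}
A monomial linear system $\mathcal L$ on a toric variety $X_\Sigma$ is quasismooth if and only
if, whenever $\sigma\in\Sigma$ satisfies $D_\sigma\subseteq B^*(\mathcal L)$, the non-empty
polytopes $\Delta_\sigma^\rho(\mathcal L)$, indexed by $\rho\in\sigma(1)$, form a dependent
collection.
\end{theorem}

\begin{proof}
For a base cone $\sigma$, let $\delta_\sigma$ be the number $\delta$ of this collection.
Apply Proposition \ref{count} to the torus $T_\sigma$ and the non-empty sets $S_\sigma^\rho$.
The coefficients of the $g_\rho$ are distinct coefficients of $f$, so $f\mapsto(g_\rho)$ is a
coordinate projection of $V_{\mathcal L}$ onto $E$. By \eqref{sing}, the set
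\[
\{f\in V_{\mathcal L}:\Sing(f)\cap T_\sigma\neq\emptyset\}
\]
is therefore constructible of codimension $\delta_\sigma$.

If some $\delta_\sigma$ is zero, this set contains a dense open subset of $V_{\mathcal L}$, and
$\mathcal L$ is not quasismooth. If all $\delta_\sigma$ are positive, a general $f$ has no
singular point on $T_\sigma$ for any base cone $\sigma$. By Bertini's theorem it has none on the
remaining tori $T_\sigma$ either. Thus $\Sing(f)=\emptyset$ by Lemma \ref{strata}.
\end{proof}

\begin{example}
The count is easy to follow on the system of \cite[Example 3.12]{ACG} on $\pp^2\times\pp^1$,
spanned by the products of $x_0^2x_1,\,x_0^2x_2,\,x_1^3,\,x_2^3$ with $y_0^2,\,y_1^2$.
Along $x_1=x_2=0$ we have $n=3$, $k=2$ and
\[
g_1=x_0^2(\alpha y_0^2+\beta y_1^2),\qquad g_2=x_0^2(\alpha' y_0^2+\beta' y_1^2).
\]
A system vanishing at $1$ vanishes on the whole surface $H_1=H_2=\{y_0^2=y_1^2\}$, whose
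dimension exceeds $n-k$ by $\delta=1$. Accordingly, the solvable systems are dense in the
hypersurface $\alpha\beta'=\alpha'\beta$.
\end{example}

\section{The criterion in terms of matrices}\label{sec-matrix}
For a base cone $\sigma$ and a subset $\gamma\subseteq\sigma(1)$ we put
\[
M_{\sigma,\gamma}=\Bigl\{m\in\Delta(\mathcal L)\cap\zz^{\Sigma(1)}:\
\sum_{\rho\in\gamma}m_\rho=1,\ \ m_\tau=0\text{ for }\tau\in\sigma(1)\setminus\gamma\Bigr\}.
\]
Given a finite set $M\subset\zz^{\Sigma(1)}$ and $I\subseteq\Sigma(1)$, let $A_{M,I}$ be the
matrix of exponents $(m_\rho)_{m\in M,\,\rho\in I}$.

\begin{theorem}[{\cite[Theorem 4.1]{ACG}}]\label{matrix}
A monomial linear system $\mathcal L$ on a toric variety $X_\Sigma$ is quasismooth if and only
if every base cone $\sigma$ has a subset $\gamma\subseteq\sigma(1)$ for which
$M=M_{\sigma,\gamma}$ is not empty and
\[
2\rk(A_{M,\gamma})>\rk(A_{M,\Sigma(1)}).
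\]
\end{theorem}

\begin{proof}
Let $\sigma$ be a base cone. The $\sigma(1)$-part of each point of $S$ is a non-zero vector of
non-negative integers. Hence a convex combination of points of $S$ has $\sigma(1)$-part
$e_\rho$ only if all the points involved do. It follows that $M$ is the set of lattice points of
the polytopes $e_\rho+\Delta_\sigma^\rho(\mathcal L)$, $\rho\in J$, where $J$ is the set of
$\rho\in\gamma$ with $\Delta_\sigma^\rho(\mathcal L)\neq\emptyset$.

The span of $M$ is generated by one lattice point of each of these polytopes, together with the
differences of points in a same polytope. On the coordinates in $\gamma$ the former restrict to
distinct unit vectors and the latter vanish. Thus
\[
\rk(A_{M,\gamma})=|J|,\qquad \rk(A_{M,\Sigma(1)})=|J|+d_J.
\]
The inequality in the statement reads $|J|>d_J$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The condition $m_\tau=0$ for $\tau\in\sigma(1)\setminus\gamma$ is not written in the definition
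of $M_\gamma$ in \cite[\S 4]{ACG}, but it is used in the proof given there, and it cannot be
dropped. Take the cubics in $\pp^3$ spanned by $x_1^3,\,x_1x_2^2,\,x_1x_3^2,\,x_2x_3x_4$
(compare \cite[Example 3.10]{ACG}). All of them are singular at $(0,0,0,1)$.
Yet every base cone contains one of the sets $\gamma=\{1,2\},\{1,3\},\{4\}$, and without the
condition the pairs of ranks would be $(2,2)$, $(2,2)$ and $(1,1)$, all of which satisfy the
inequality.
\end{remark}

\begin{thebibliography}{ACG2}

\bibitem[ACG]{ACG} M.~Artebani, P.~Comparin and R.~Guilbot,
\emph{Quasismooth hypersurfaces in toric varieties},
Proc. Amer. Math. Soc. \textbf{147} (2019). References are to arXiv:1802.06594.

\bibitem[ACG2]{ACG2} M.~Artebani, P.~Comparin and R.~Guilbot,
\emph{Calabi-Yau complete intersections associated to good pairs of generalized nef partitions},
arXiv:2602.14851.

\bibitem[BC]{BC} V.~V.~Batyrev and D.~A.~Cox,
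\emph{On the Hodge structure of projective hypersurfaces in toric varieties},
Duke Math. J. \textbf{75} (1994), 293--338.

\bibitem[Be]{Be} D.~N.~Bernstein,
\emph{The number of roots of a system of equations},
Funct. Anal. Appl. \textbf{9} (1975), 183--185.

\bibitem[CLS]{CLS} D.~A.~Cox, J.~B.~Little and H.~K.~Schenck,
\emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[Ha]{Ha} R.~Hartshorne,
\emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[JY]{JY} A.~Jensen and J.~Yu,
\emph{Computing tropical resultants}, J. Algebra \textbf{387} (2013); arXiv:1109.2368.

\bibitem[KK]{KK} K.~Kaveh and A.~G.~Khovanskii,
\emph{Complete intersections in spherical varieties},
Selecta Math. \textbf{22} (2016); arXiv:1506.03155.

\bibitem[K]{K} A.~G.~Khovanskii,
\emph{Newton polytopes and irreducible components of complete intersections},
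Izv. Math. \textbf{80} (2016), 263--284.

\bibitem[St]{St} B.~Sturmfels,
\emph{On the Newton polytope of the resultant},
J. Algebraic Combin. \textbf{3} (1994), 207--236.

\bibitem[Y]{Y} J.~Yu,
\emph{Do most polynomials generate a prime ideal?},
J. Algebra \textbf{459} (2016); arXiv:1509.02050.

\bibitem[Z]{Z} A.~Zhizhin,
\emph{Irreducibility of toric complete intersections}, arXiv:2409.00188.

\end{thebibliography}
\end{document}
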